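\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\boxtimes$}

\newcommand{\eps}{\varepsilon}
\newcommand{\sfk}{{\sf k}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-reflecting topography without boundary layers]
{Non-reflecting underwater topography with thin tunnels and wells:
a proof without boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
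\noindent\textbf{Abstract.} Chesnel, Nazarov and Taskinen proved that curved
tunnels of width $O(\eps)$ under the bottom of a water channel can be placed so
that a given surface wave is not reflected. We give a short, self-contained
proof of their theorem. An exact identity expresses the reflection coefficient
as the energy of an explicit trial function plus a term which is quadratic in
its discrepancy. As a result, no boundary layers, matched expansions or weighted
spaces are needed. The argument also improves the bound on the shifts of the
tunnels from $O(\eps^{1/2-\delta})$ to $O(\eps|\ln\eps|)$, and it does not
require the tunnels to be straight near their ends.
\end{minipage}
\end{center}

\section{Introduction.}

\subsection{Non-reflecting bottoms in water channels.}
A time-harmonic surface wave which meets a local defect of the bottom splits
into a reflected and a transmitted wave, with amplitudes $R$ and $T$. The defect
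is called \textit{non-reflecting} if $R=0$. Such defects can be found by
\textit{fine-tuning}: one takes a small perturbation for which the leading term
of $R$ vanishes, and cancels the remainder by adjusting two real parameters.
This technique goes back to Nazarov's work on embedded eigenvalues \cite{Na11}.
It was applied to acoustic waveguides in \cite{BN}, to gently sloping bottoms in
\cite{BNT}, and to acoustic waveguides with thin chimneys in \cite{BCN}. A
recent survey is \cite{Ch}.

\medskip\noindent
Chesnel, Nazarov and Taskinen \cite{CNT} treated bottoms with thin curved
tunnels of width $O(\eps)$. Their main theorem \cite[Theorem 3.1]{CNT} says that
if the term of order $\eps$ in $R$ vanishes in a non-degenerate way, then
shifting two tunnels by $O(\eps^{1/2-\delta})$ gives $R=0$ exactly. To our
knowledge, theirs is the only proof available. The purpose of this article is to
give a simpler one.

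\subsection{Thin ligaments and trial functions.}
The difficulty of the theorem lies in the expansion of $R$. In \cite{CNT}, $R$
is read off from an approximation of the field, which must therefore be accurate
to $o(\eps)$. This calls for a singular corrector in the channel and for
boundary layers at the junctions. The justification then uses three types of
limit problems in weighted spaces, from which an approximate inverse operator is
assembled.

\medskip\noindent
We use instead an identity of the form
\begin{equation}\label{idea}
\mathrm{const}\cdot R=Q(U,U)-F(A^{-1}F).
\end{equation}
Here $A$ is the operator of the problem, $Q$ is the energy form of the tunnels,
$U$ is any extension of the incident wave into the tunnels, and $F=Q(U,\cdot)$
is its discrepancy. A compactness argument shows that $A^{-1}$ is uniformly
bounded in the energy norm. Since the last term of \eqref{idea} is quadratic, it
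is enough to have $\|F\|=o(\eps^{1/2})$, and the zeroth-order approximation of
the field already gives $\|F\|=O(\eps|\ln\eps|^{1/2})$.

\medskip\noindent
The tools are classical. That a scattering amplitude can be computed with a
quadratic error is the idea behind Kohn's variational principle \cite{Ko}; see
\cite{Mi} for variational formulas for water waves. Continuing a function into a
thin ligament by the solution of an ordinary differential equation is familiar
from the work of Jimbo \cite{Ji} and Arrieta \cite{Ar} on eigenvalues of
dumbbells. Measuring a discrepancy against a flux which satisfies the wall
condition exactly is in the spirit of Prager and Synge \cite{PS}. Truncation by
a Dirichlet-to-Neumann map and proofs of stability by contradiction are
standard; compare \cite{Go} and, for thin slots, \cite{JT}. From \cite{CNT} we
take the form of the leading terms, the fixed point map, and the idea of undoing
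the shifts by a change of variables. Our contribution is to show that these
tools, combined through \eqref{idea}, replace Sections 5 and 6 of \cite{CNT} in
the proof of the theorem. No result of the papers just cited is used below.

\subsection{Outline of the paper.}
Section \ref{secSetting} fixes the notation. In Section \ref{secMain} we state
the expansion of the scattering coefficients (Proposition \ref{propAs}) and
deduce from it the main result, Theorem \ref{thMain}. Identity \eqref{idea} is
derived in Section \ref{secDeriv}. Its terms are estimated in Section
\ref{secJustif}, which completes the proof of Proposition \ref{propAs}.

\section{Setting of the problem.}\label{secSetting}

\subsection{Notation.}
The straight channel $\Pi:=\{x=(y,z)\in\bbR\times(-d;0)\}$ has the free surface
$\Gamma_0:=\{z=0\}$ and the bottom $\Gamma_d:=\{z=-d\}$. Let $L_1,\dots,L_J$,
$J\ge2$, be smooth simple arcs in $\{z<-d\}$ with disjoint closures. The arc
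$L_j$ meets $\Gamma_d$ transversally at its two endpoints
$P_j^\pm=(y_j^\pm,-d)$. We parametrize it by the arc length
$s\in(-\ell_j;\ell_j)$, with $s=\pm\ell_j$ at $P_j^\pm$, and continue it
smoothly into $\Pi$ up to $|s|=\ell_j+\delta_j$ for a small $\delta_j>0$. With
$n$ the signed distance to this curve, set
\[
\mathcal T_j^\eps:=\{x:\ |s|<\ell_j+\delta_j,\ -\eps H_j^-(s)<n<\eps H_j^+(s)\},
\qquad \varpi_j^\eps:=\mathcal T_j^\eps\setminus\Pi .
\]
The functions $H_j^\pm$ are smooth and $H_j:=H_j^++H_j^->0$ for
$|s|\le\ell_j+\delta_j$. For small $\eps$, the \textit{tunnel} $\varpi_j^\eps$
is a curvilinear quadrilateral, bounded by two \textit{walls} and by two
segments of $\Gamma_d$, its \textit{mouths}. This is the geometry of \cite{CNT},
except that we do not ask $L_j$ to be straight, or $H_j^\pm$ to be constant,
near $P_j^\pm$.

\medskip\noindent
Given a small $h=(h_1,h_2)\in\bbR^2$, we put $h_j:=0$ for $j\ge3$ and
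\[
\Pi^\eps(h):=\Pi\cup\bigcup_{j=1}^J\big(\varpi_j^\eps+(h_j,0)\big).
\]
Fix $\sfk\ge0$ and $\lambda>\lambda_\dagger:=\sfk\tanh(\sfk d)$. The water-wave
problem, understood weakly for functions which are $H^1$ on bounded sets, is
\begin{equation}\label{pb}
\begin{array}{|rcll}
\ -\Delta u+\sfk^2u&=&0&\mbox{ in }\Pi^\eps(h),\\[2pt]
\partial_\nu u&=&0&\mbox{ on }\partial\Pi^\eps(h)\setminus\Gamma_0,\\[2pt]
\partial_\nu u&=&\lambda u&\mbox{ on }\Gamma_0,
\end{array}
\end{equation}
where $\nu$ is the outward normal. Throughout, $\eps$ and $|h|$ are small, and
the constants $c$, $C$ and those implied by $O(\cdot)$ depend on neither.

\subsection{Surface waves and scattering coefficients.}
Let $a>\sfk$ be the root of $a\tanh(ad)=\lambda$, and set
\[
\mu:=\sqrt{a^2-\sfk^2},\qquad w^\pm:=2e^{\pm i\mu y}\cosh(a(z+d)),\qquad
N:=\int_{-d}^0w^+w^-\,dz=\frac{\sinh(2ad)}{a}+2d .
\]
The \textit{scattering problem} is to find a solution $u$ of \eqref{pb} which,
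up to exponentially decaying terms, satisfies
\begin{equation}\label{rad}
u=w^++R^\eps(h)\,w^-\quad\mbox{as }y\to-\infty,\qquad\quad
u=T^\eps(h)\,w^+\quad\mbox{as }y\to+\infty
\end{equation}
for some $R^\eps(h),T^\eps(h)\in\bbC$. These are the reflection and transmission
coefficients; the first is denoted $R_-^\eps(h)$ in \cite{CNT}. Uniqueness of
$u$ means that there are no trapped modes.

\section{Non-reflecting topographies.}\label{secMain}

\subsection{Expansion of the scattering coefficients.}
Let $v_j$ be the unique solution of
\begin{equation}\label{ode}
(H_jv_j')'=\sfk^2H_jv_j\quad\mbox{for }|s|\le\ell_j+\delta_j,\qquad\quad
v_j(\pm\ell_j)=w^+(P_j^\pm).
\end{equation}
With $E_j(f,g):=\int_{-\ell_j}^{\ell_j}H_j\,(f'g'+\sfk^2fg)\,ds$, define the
leading coefficients
\[
r_j:=\frac{E_j(v_j,v_j)}{2i\mu N},\qquad
R'(h):=\sum_{j=1}^Jr_je^{2i\mu h_j},\qquad
T':=\sum_{j=1}^J\frac{E_j(v_j,\overline{v_j})}{2i\mu N}.
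\]
Shifting the $j$-th tunnel multiplies the data in \eqref{ode} by $e^{i\mu h_j}$,
so $R'(h)$ is the quantity $R'_-(h)$ of \cite[\S3.2]{CNT}. The following
statement is proved in Sections \ref{secDeriv} and \ref{secJustif}.

\begin{proposition}\label{propAs}
There are $\eps_1,\varrho_1,C>0$ such that for $\eps\in(0;\eps_1]$ and
$|h|\le\varrho_1$ the scattering problem has a unique solution, and
\[
R^\eps(h)=\eps R'(h)+\eps\widetilde R^\eps(h),\qquad
T^\eps(h)=1+\eps T'+\eps\widetilde T^\eps(h),
\]
where, for $|h|,|\hat h|\le\varrho_1$,
\begin{equation}\label{rem}
|\widetilde R^\eps(h)|+|\widetilde T^\eps(h)|\le C\eps|\ln\eps|,\qquad
|\widetilde R^\eps(h)-\widetilde R^\eps(\hat h)|\le C\eps|\ln\eps|\,|h-\hat h|.
\end{equation}
\end{proposition}

\subsection{Fine-tuning of the shifts.}
Identify $\bbC$ with $\bbR^2$, and let $\bbM$ be the Jacobian matrix of
$h\mapsto R'(h)$ at $0$, so that $\bbM h=2i\mu(r_1h_1+r_2h_2)$. Suppose that
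$R'(0)=0$ and that $\bbM$ is invertible. The zeros of $R^\eps$ are then the
fixed points of
\[
\mathscr G^\eps(h):=h-\eps^{-1}\bbM^{-1}R^\eps(h)
=\big(h-\bbM^{-1}R'(h)\big)-\bbM^{-1}\widetilde R^\eps(h),
\]
which is the map used in \cite[\S3.2]{CNT}. The term in parentheses is smooth,
independent of $\eps$, and vanishes at $0$ together with its differential. Hence
it is $\frac14$-Lipschitz on some disc $\{|h|\le\varrho\}$ with
$0<\varrho\le\varrho_1$. By \eqref{rem}, for small $\eps$ the map
$\mathscr G^\eps$ is $\frac12$-Lipschitz on this disc and
$|\mathscr G^\eps(0)|\le C\eps|\ln\eps|\le\varrho/2$. It is therefore a
contraction of the disc into itself, and its unique fixed point has norm at most
$2|\mathscr G^\eps(0)|$. We have obtained the main result.

\begin{theorem}\label{thMain}
Let $\sfk\ge0$ and $\lambda>\lambda_\dagger$. Suppose that $R'(0)=0$ and that
$\bbM$ is invertible. Then there are $\eps_0,\varrho,c_0>0$ such that for every
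$\eps\in(0;\eps_0]$ the map $\mathscr G^\eps$ has exactly one fixed point
$h^\sol$ in $\{|h|\le\varrho\}$. It satisfies
\[
R^\eps(h^\sol)=0\qquad\mbox{and}\qquad
|h_1^\sol|+|h_2^\sol|\le c_0\,\eps|\ln\eps| .
\]
\end{theorem}

\noindent Since $\eps|\ln\eps|\le\eps^{1/2-\delta}$ for $\eps\in(0;1)$ and
$\delta\ge0$, this contains \cite[Theorem 3.1]{CNT}.

\begin{remark}
The hypotheses say that $r_1+\dots+r_J=0$ and that $r_1,r_2$ are linearly
independent over $\bbR$. As in \cite[\S4.1]{CNT}, they can be met for every
$\sfk$ and $\lambda$ with three congruent tunnels. Take a tunnel with
$y^+-y^-=\pi/\mu$. The data in \eqref{ode} are then opposite, so the solution is
a non-zero multiple of a real non-constant function, and $r\ne0$. Now take three
disjoint copies, translated by $t_1,t_2,t_3$ such that the $e^{2i\mu t_j}$ are
the three cube roots of unity. \qed
\end{remark}

\subsection{Wells.}\label{secWells}
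Proposition \ref{propAs} and Theorem \ref{thMain} also hold for the
\textit{wells} $\{x\in\varpi_j^\eps:s<0\}$. One replaces the condition at
$s=\ell_j$ in \eqref{ode} by $v_j'(0)=0$ and integrates over $(-\ell_j;0)$ in
$E_j$. The only additional observation needed is given at the end of the proof
of Lemma \ref{lemTrial}.

\section{Derivation of an exact formula.}\label{secDeriv}
All forms below are complex bilinear, and dual spaces consist of linear
functionals.

\subsection{Reduction to a bounded domain.}
Fix $D$ such that all $\overline{L_j}$ lie in $\{|y|<D\}$, and set
\[
\Omega:=(-D;D)\times(-d;0),\qquad \Omega^\eps(h):=\Pi^\eps(h)\cap\{|y|<D\},
\qquad\Omega^\eps:=\Omega^\eps(0).
\]
The operator $-\partial_z^2+\sfk^2$ on $(-d;0)$, with the conditions
$\varphi'(-d)=0$ and $\varphi'(0)=\lambda\varphi(0)$, has a real orthonormal
basis of eigenfunctions $(\varphi_m)_{m\ge0}$. The first one is proportional to
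$\cosh(a(z+d))$ and has the eigenvalue $-\mu^2$. The others are cosines and have
positive eigenvalues. We write the eigenvalues as $\gamma_m^2$, with
$\gamma_0:=-i\mu$ and $0<\gamma_1<\gamma_2<\dots$, and we put
$u_m(y):=\int_{-d}^0u(y,z)\varphi_m(z)\,dz$. On $H^1(\Omega)$ consider the
symmetric form
\[
B(u,\psi):=\int_\Omega(\nabla u\cdot\nabla\psi+\sfk^2u\psi)\,dx
-\lambda\int_{-D}^D(u\psi)(y,0)\,dy
+\sum_\pm\sum_{m\ge0}\gamma_m\,(u_m\psi_m)(\pm D).
\]

\begin{lemma}\label{lemB}
The form $B$ is bounded, and $B(u,\cdot)=0$ implies $u=0$. Moreover,
\begin{gather}
\Re e\,B(u,\overline u)\ge\tfrac12\|u\|^2_{H^1(\Omega)}-C\|u\|^2_{L^2(\Omega)},
\label{gard}\\
B(w^\pm,\psi)=-2i\mu\int_{-d}^0(w^\pm\psi)(\mp D,z)\,dz.\label{Bw}
\end{gather}
\end{lemma}

\begin{proof}
By Parseval's identity, the first two terms of $B(u,\psi)$ add up to
$\sum_{m\ge0}\int_{-D}^D(u_m'\psi_m'+\gamma_m^2u_m\psi_m)\,dy$. Together with
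the one-dimensional trace inequality, this gives
\begin{equation}\label{trace}
\sum_{m\ge1}\gamma_m|u_m(\pm D)|^2
\le C\sum_{m\ge1}\int_{-D}^D(|u_m'|^2+\gamma_m^2|u_m|^2)\,dy
\le C\|u\|^2_{H^1(\Omega)},
\end{equation}
so $B$ is bounded. If $B(u,\cdot)=0$, then $u_m''=\gamma_m^2u_m$ and
$\pm u_m'(\pm D)=-\gamma_mu_m(\pm D)$. As $\gamma_m\neq0$, the function $u_m$ is
a multiple of both $e^{-\gamma_my}$ and $e^{\gamma_my}$, hence zero. Inequality
\eqref{gard} follows from $\Re e\,\gamma_m\ge0$ and the trace inequality
$\lambda\|u(\cdot,0)\|^2_{L^2(-D;D)}\le
\frac12\|\nabla u\|^2_{L^2(\Omega)}+C\|u\|^2_{L^2(\Omega)}$.
Finally, \eqref{Bw} is Green's formula: the two terms at $y=\pm D$ cancel, and
the two at $y=\mp D$ are equal.
\end{proof}

\noindent Condition \eqref{rad} means that, beyond the tunnels, each
$(u-w^+)_m$ is a multiple of $e^{-\gamma_m|y|}$. Subtracting Green's formula for
$w^+$ in $\Omega$ from that for $u$ in $\Omega^\eps(h)$, we get
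\begin{equation}\label{weak}
B(u-w^+,\psi)+\int_{\Omega^\eps(h)\setminus\Omega}
(\nabla u\cdot\nabla\psi+\sfk^2u\psi)\,dx=0,\qquad
\forall\psi\in H^1(\Omega^\eps(h)).
\end{equation}
Conversely, a solution $u\in H^1(\Omega^\eps(h))$ of \eqref{weak} solves the
scattering problem once it is continued to $\pm y>D$ by
$w^++\sum_m(u-w^+)_m(\pm D)\,e^{-\gamma_m(|y|-D)}\varphi_m(z)$. Here the sum
over $m\ge1$ converges in $H^1$ by \eqref{trace}. The two problems are thus
equivalent, and \eqref{Bw} yields
\begin{equation}\label{RT}
B(u-w^+,w^+)=-2i\mu N\,R^\eps(h),\qquad
B(u-w^+,w^-)=-2i\mu N\,(T^\eps(h)-1).
\end{equation}

\subsection{Undoing the shifts.}
For $j=1,2$, fix a real $\chi_j\in\mathscr C_c^\infty(\{|y|<D,\ z<0\})$ which
equals $1$ near $\overline{L_j}$ and $0$ near the other closed arcs. For small
$h$, the map
\[
\Phi_h(x):=\big(y+h_1\chi_1(x)+h_2\chi_2(x),\,z\big)
\]
is a diffeomorphism of $\bbR^2$ which preserves $\Omega$ and translates
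$\varpi_j^\eps$ by $(h_j,0)$. So it maps $\Omega^\eps$ onto $\Omega^\eps(h)$.
Under this change of variables, the form in \eqref{weak} becomes $A_h:=B_h+Q$,
where
\[
B_h(u,\psi):=B(u\circ\Phi_h^{-1},\psi\circ\Phi_h^{-1}),\qquad
Q:=\sum_{j=1}^JQ_j,\qquad
Q_j(u,\psi):=\int_{\varpi_j^\eps}(\nabla u\cdot\nabla\psi+\sfk^2u\psi)\,dx.
\]
Note that $Q$ does not depend on $h$, and $B_h$ does not depend on $\eps$. The
form $B_h$ differs from $B_0=B$ only in the coefficients of the integral over
$\Omega$, which are smooth in $(x,h)$. Therefore
\begin{equation}\label{lip}
|B_h(u,\psi)-B_{\hat h}(u,\psi)|
\le C\,|h-\hat h|\,\|u\|_{H^1(\Omega)}\|\psi\|_{H^1(\Omega)}.
\end{equation}

\subsection{The trial function and the scattering coefficients.}
Regard $v_j$ as the function $x\mapsto v_j(s)$ on $\mathcal T_j^\eps$, and set
\begin{equation}\label{trial}
U^+:=\begin{cases}w^+&\mbox{in }\Omega,\\
v_j+\theta\,(w^+-v_j)&\mbox{in }\varpi_j^\eps,\end{cases}
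\qquad\mbox{where }\ \theta:=\max\Big\{0,\,1+\frac{z+d}{\eps}\Big\}.
\end{equation}
Since $\theta=1$ on the mouths, $U^+\in H^1(\Omega^\eps)$. Put
$U^-:=\overline{U^+}$ and
\[
U_h^\pm:=e^{\pm i\mu(h_1\chi_1+h_2\chi_2)}\,U^\pm,\qquad
F_h^\pm:=Q(U_h^\pm,\cdot)=\sum_{j=1}^Je^{\pm i\mu h_j}Q_j(U^\pm,\cdot).
\]
In $\Omega$ we have $U_h^\pm=w^\pm\circ\Phi_h$. Hence, for the new unknown
$\tilde u:=u\circ\Phi_h-U_h^+$, problem \eqref{weak} reads
\begin{equation}\label{eqErr}
A_h(\tilde u,\psi)=-F_h^+(\psi),\qquad\forall\psi\in H^1(\Omega^\eps).
\end{equation}
Take $\psi=U_h^\pm$. The left-hand side is then
$B(u-w^+,w^\pm)+F_h^\pm(\tilde u)$, and \eqref{RT} gives the exact formulas
\begin{equation}\label{exact}
\begin{aligned}
2i\mu N\,R^\eps(h)&=\sum_{j=1}^Je^{2i\mu h_j}Q_j(U^+,U^+)+F_h^+(\tilde u),\\
2i\mu N\,(T^\eps(h)-1)&=\sum_{j=1}^JQ_j(U^+,U^-)+F_h^-(\tilde u).
\end{aligned}
\end{equation}

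\section{Justification of the expansion.}\label{secJustif}

\subsection{Uniform solvability.}
We equip $H^1(\Omega^\eps)$ with the energy norm
\[
\|u\|_\eps:=\big(\|u\|^2_{H^1(\Omega)}+Q(u,\overline u)\big)^{1/2}.
\]
For each fixed $\eps$ it is equivalent to the usual norm, by Poincar\'e's
inequality in the connected Lipschitz domain $\Omega^\eps$. The constants of
this equivalence will play no role. We identify $A_h$ with the operator
$u\mapsto A_h(u,\cdot)$ from $H^1(\Omega^\eps)$ to its dual, and we write
$\|\cdot\|$ for the dual and operator norms induced by $\|\cdot\|_\eps$.

\begin{lemma}\label{lemStab}
There are $\eps_1,\varrho_1,C>0$ such that for $\eps\in(0;\eps_1]$ and
$|h|,|\hat h|\le\varrho_1$ the operator $A_h$ is invertible, with
$\|A_h^{-1}\|\le C$ and $\|A_h^{-1}-A_{\hat h}^{-1}\|\le C|h-\hat h|$.
\end{lemma}

\begin{proof}
We claim that $\|u\|_\eps\le C\|A_0u\|$ for all small $\eps$. Otherwise, along a
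sequence $\eps\to0$ there are $u^\eps$ with $\|u^\eps\|_\eps=1$ and
$\|A_0u^\eps\|\to0$. Along a subsequence, $u^\eps|_\Omega$ converges to some
$u$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Let
$\psi\in\mathscr C_c^\infty(\bbR^2)$. The tunnels have area $O(\eps)$, so
$Q(\psi,\overline\psi)\to0$ and $\|\psi\|_\eps$ stays bounded. Consequently
\[
|B(u^\eps,\psi)|\le\|A_0u^\eps\|\,\|\psi\|_\eps+Q(\psi,\overline\psi)^{1/2}\to0 .
\]
By density $B(u,\cdot)=0$, and so $u=0$ by Lemma \ref{lemB}. But then
\eqref{gard} gives
\[
\tfrac12\le\Re e\,A_0(u^\eps,\overline{u^\eps})+C\|u^\eps\|_{L^2(\Omega)}^2\to0,
\]
which is absurd. This proves the claim.

Thus $A_0$ is injective with closed range. If all functionals in its range
vanish at some $\psi$, then $A_0\psi=0$ by symmetry, so $\psi=0$. Hence $A_0$ is
onto and $\|A_0^{-1}\|\le C$. By \eqref{lip},
$\|A_h-A_{\hat h}\|\le C|h-\hat h|$. The lemma now follows from a Neumann series
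and the identity
$A_h^{-1}-A_{\hat h}^{-1}=A_h^{-1}(A_{\hat h}-A_h)A_{\hat h}^{-1}$.
\end{proof}

\subsection{Energy and discrepancy of the trial function.}

\begin{lemma}\label{lemTrial}
For $j=1,\dots,J$ and small $\eps$,
\begin{gather}
Q_j(U^+,U^+)=\eps E_j(v_j,v_j)+O(\eps^2),\qquad
Q_j(U^+,U^-)=\eps E_j(v_j,\overline{v_j})+O(\eps^2),\label{energy}\\
\|Q_j(U^\pm,\cdot)\|\le C\,\eps|\ln\eps|^{1/2}.\label{disc}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $j$, except in $Q_j$. Let $\tau(s)$ be the unit tangent of the
arc and $\kappa(s)$ its signed curvature. In $\mathcal T^\eps$ we have
\begin{equation}\label{coord}
dx=\sigma\,ds\,dn,\qquad\nabla s=\tau/\sigma,\qquad\mbox{with }\
\sigma:=1+\kappa n=1+O(\eps).
\end{equation}

\noindent\textbf{Step 1: the energy.} By transversality,
$|z+d|\ge c\,\big||s|-\ell\big|$ on the extended arc. Moreover, each point of
$\mathcal T^\eps$ is within $C\eps$ of the point of the arc with the same $s$.
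It follows that the set $\varpi^\eps\cap\{\theta\ne0\}$, which contains the
mouths, lies within distance $C\eps$ of $\{P^-,P^+\}$. So does the symmetric
difference of $\varpi^\eps$ and $\mathcal T^\eps\cap\{|s|<\ell\}$. In
particular, both sets have area $O(\eps^2)$.

On the first set $w^+-v=O(\eps)$, because $v(\pm\ell)=w^+(P^\pm)$. Since
$|\nabla\theta|\le1/\eps$, the function $W:=\theta(w^+-v)=U^+-v$ and its
gradient are $O(1)$. Thus, at the cost of $O(\eps^2)$, in \eqref{energy} we may
replace $U^+,U^-$ by $v,\overline v$ and integrate over
$\mathcal T^\eps\cap\{|s|<\ell\}$. Integration in $n$ and \eqref{coord} then
give \eqref{energy}. We also see that
$\|Q_j(W,\cdot)\|\le Q_j(W,\overline W)^{1/2}\le C\eps$. As
$U^-=\overline{U^+}$, it remains to prove \eqref{disc} with $v$ in place of
$U^\pm$.

\medskip\noindent\textbf{Step 2: a flux tangent to the walls.} The function
$t:=(n+\eps H^-(s))/H(s)$ equals $0$ on one wall and $\eps$ on the other, and
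\[
\nabla t=H^{-1}\nabla n+(\partial_st)\nabla s,\qquad\partial_st=O(\eps).
\]
Let $\perp$ be the rotation through a right angle which takes $\nabla n$ to
$\tau$. The field $(\nabla t)^\perp$ is divergence free and tangent to the
walls, and $\nabla s\cdot(\nabla t)^\perp=1/(\sigma H)$. By \eqref{ode} and
\eqref{coord}, the field $X:=Hv'\,(\nabla t)^\perp$ therefore satisfies
\[
X=v'\tau+O(\eps)=\nabla v+O(\eps),\qquad
\dv X=\frac{(Hv')'}{\sigma H}=\sfk^2\big(v+O(\eps)\big).
\]
Let $g$ be the function on $\Gamma_d$ which equals $X\cdot\nu$ on the mouths and
$0$ elsewhere, $\nu$ being the outward normal of the tunnel. For
$\psi\in H^1(\Omega^\eps)$, the divergence theorem gives
$\int_{\varpi^\eps}(X\cdot\nabla\psi+\psi\dv X)\,dx=\int_{\Gamma_d}g\psi\,dy$.
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{bulk}
\Big|Q_j(v,\psi)-\int_{\Gamma_d}g\psi\,dy\Big|
\le C\eps\int_{\varpi^\eps}(|\nabla\psi|+\sfk^2|\psi|)\,dx
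\le C\eps^{3/2}\|\psi\|_\eps .
\end{equation}

\noindent\textbf{Step 3: the mouths.} The function $g$ is $O(1)$ and vanishes
outside a set of length $O(\eps)$. So its Fourier transform satisfies
$|\hat g|\le C\eps$ and $\|\hat g\|_{L^2(\bbR)}^2\le C\eps$, and
\[
\|g\|^2_{H^{-1/2}(\bbR)}=\int_\bbR\frac{|\hat g(\xi)|^2}{1+|\xi|}\,d\xi
\le C\eps^2\int_{|\xi|<1/\eps}\frac{d\xi}{1+|\xi|}+\eps\|\hat g\|^2_{L^2(\bbR)}
\le C\eps^2|\ln\eps| .
\]
Extend $\psi|_\Omega$ from the fixed rectangle $\Omega$ to an element of
$H^1(\bbR^2)$. The trace of this extension on $\Gamma_d$ agrees with $\psi$ on
the mouths, and its $H^{1/2}(\bbR)$ norm is at most $C\|\psi\|_{H^1(\Omega)}$.
Thus $|\int_{\Gamma_d}g\psi\,dy|\le C\eps|\ln\eps|^{1/2}\|\psi\|_\eps$. With
\eqref{bulk}, this proves \eqref{disc}.

For a well (\S\ref{secWells}), one mouth is replaced by the end face $\{s=0\}$.
There $X=0$, because $v'(0)=0$, so this face contributes nothing in Step 2.
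\end{proof}

\subsection{The error estimate.}
\begin{proof}[Proof of Proposition \ref{propAs}]
By Lemma \ref{lemStab}, problem \eqref{eqErr} has the unique solution
$\tilde u=-A_h^{-1}F_h^+$. So the scattering problem is uniquely solvable, and
the first line of \eqref{exact} becomes
\[
2i\mu N\,\eps\widetilde R^\eps(h)
=\sum_{j=1}^Je^{2i\mu h_j}\big(Q_j(U^+,U^+)-\eps E_j(v_j,v_j)\big)
-F_h^+\big(A_h^{-1}F_h^+\big).
\]
We bound the supremum and the Lipschitz constant of each term on
$\{|h|\le\varrho_1\}$. For the sum, both are $O(\eps^2)$ by \eqref{energy}. For
$h\mapsto F_h^\pm$, both are $O(\eps|\ln\eps|^{1/2})$ by \eqref{disc}. For
$h\mapsto A_h^{-1}$, both are $O(1)$ by Lemma \ref{lemStab}. Hence both are
$O(\eps^2|\ln\eps|)$ for the whole right-hand side, which is \eqref{rem} for
$\widetilde R^\eps$. The second line of \eqref{exact} gives the bound for
$\widetilde T^\eps$ in the same way.
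\end{proof}

\section{Conclusion.}
The existence of non-reflecting families of thin tunnels follows from one
identity, \eqref{exact}, and two estimates in the energy norm, Lemmas
\ref{lemStab} and \ref{lemTrial}. The same argument gives the absence of trapped
modes, the expansion of the transmission coefficient, and the contraction
property on which the numerical scheme of \cite[\S4.2]{CNT} relies. It does not
describe the field near the junctions, and it does not give the weighted
estimates of \cite[\S6]{CNT}. These have their own interest, but the theorem on
non-reflection does not depend on them.

\end{document}
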